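\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathbf{B}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rdet}{rdet}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{A Heine--Stieltjes theorem for spaces of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all Fuchsian equations of order $k+1$, with given real singular points and given exponents, that have $k$ independent polynomial solutions. Under one sharp inequality at each singular point, all these equations are real, and the Wronskian of the polynomial solutions has only real and simple zeros outside the singular points. The number of equations with prescribed numbers of zeros between consecutive singular points is a Littlewood--Richardson coefficient. The theorem of Stieltjes and the theorem of Mukhin, Tarasov and Varchenko on real Schubert calculus are the two extreme cases. The proof rests on a strictly convex energy attached to each sheet of the Wronski map. For operators of arbitrary order we show that Heine's count becomes the hook-content formula. We also show that Br\"and\'en's theorem on hyperbolicity preservers extends to spaces of hook shape, but not to all spaces.
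\end{abstract}
\maketitle

\section{Introduction and Main Results}
Questions of the following kind go back to Lam\'e and Heine.

\begin{problem}\label{prob}
Let $k\geq 1$. In a given family of linear differential operators, find those that annihilate a $k$-dimensional space of polynomials, and describe these spaces.
\end{problem}

There are two celebrated cases in which every solution is real. The first has $k=1$. Throughout, $D=d/dz$ and $\NN=\{0,1,2,\ldots\}$.

\begin{theorem}[Stieltjes \cite{St}]\label{stieltjes}
Let $A=\prod_{j=1}^d(z-\alpha_j)$ and $B=A\sum_{j=1}^d\gamma_j/(z-\alpha_j)$, where $\alpha_1<\cdots<\alpha_d$ and all $\gamma_j>0$. If $f$ is a monic polynomial dividing $Af''+Bf'$, then its zeros are simple and lie in the gaps $(\alpha_j,\alpha_{j+1})$. For each $\mu\in\NN^{d-1}$ exactly one such $f$ has $\mu_j$ zeros in the $j$th gap for all $j$.
\end{theorem}

In the second case $k$ is the order of the operator. All partitions below have at most $k$ parts. For a partition $\kappa$, let $\ell(\kappa)$ be the number of nonzero parts, let $s_\kappa$ be the Schur function, and put
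$$
E(\kappa)=\{\kappa_i+k-i : 1\leq i\leq k\}.
$$
A $k$-dimensional space $V\subset\CC[z]$ has \emph{shape} $\lambda$ if the degrees of its nonzero elements form the set $E(\lambda)$. It has \emph{type} $\kappa$ at $b\in\CC$ if their orders of vanishing at $b$ form the set $E(\kappa)$. The monic Wronskian $W_V$ then has degree $|\lambda|$ and a zero of order $|\kappa|$ at $b$. We call $V$ \emph{real} if it has a basis in $\RR[z]$.

\begin{theorem}[Mukhin, Tarasov and Varchenko \cite{MTVann,MTV}]\label{mtv}
Let $b_1,\ldots,b_m$ be distinct real numbers and let $|\kappa^1|+\cdots+|\kappa^m|=|\lambda|$. All spaces of shape $\lambda$ that have type $\kappa^i$ at $b_i$, for $1\leq i\leq m$, are real. Their number is the coefficient of $s_\lambda$ in $s_{\kappa^1}\cdots s_{\kappa^m}$.
\end{theorem}

The reality statement is the former conjecture of B.~and M.~Shapiro, proved for $k=2$ by Eremenko and Gabrielov \cite{EG}.

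Theorem \ref{stieltjes} has been carried to higher order in two directions. Shapiro \cite{Sh} and Br\"and\'en \cite{Br} let only the coefficient of order zero vary and ask for one polynomial solution. Shapiro extended Heine's count \cite{He} to this setting, and Br\"and\'en extended Stieltjes' theorem to operators that preserve hyperbolicity, that is, real-rootedness. Mukhin, Tarasov and Varchenko \cite{MTVlame}, following \cite{Sc,SV}, fix the exponents and let all accessory parameters vary. For these higher Lam\'e equations they obtained an upper bound in the spirit of Heine, but no counterpart of Theorem \ref{stieltjes}. Our main result is such a counterpart, for equations of any order whose polynomial solutions form a hyperplane in the space of all solutions.

Fix distinct points $\alpha_1,\ldots,\alpha_d$, where $d\geq2$, partitions $\nu^1,\ldots,\nu^d$, and real numbers $\rho_1,\ldots,\rho_d$. Call an operator
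$$
L=D^{k+1}+p_1(z)D^k+\cdots+p_{k+1}(z)
$$
\emph{admissible} if it is Fuchsian on the Riemann sphere, has no finite singular points other than the $\alpha_j$, and has indicial polynomial
$$
(s-\rho_j)\prod_{e\in E(\nu^j)}(s-e)
$$
at $\alpha_j$. A \emph{Stieltjes space} is a $k$-dimensional space of polynomials annihilated by an admissible operator. Positivity of the charges in Theorem \ref{stieltjes} is replaced by
\begin{equation}\label{pos}
\rho_j<k-\ell(\nu^j),\qquad 1\leq j\leq d.
\end{equation}
In words, $\rho_j$ is smaller than the least element of $\NN\setminus E(\nu^j)$.

\begin{theorem}\label{Main}
Suppose that $\alpha_1<\cdots<\alpha_d$ and that \eqref{pos} holds. Let $\lambda$ be a partition and $n=|\lambda|-\sum_j|\nu^j|$.
\begin{enumerate}
\item Every Stieltjes space $V$ is real and has type $\nu^j$ at $\alpha_j$. It is annihilated by exactly one admissible operator. This operator is real, and $V$ is the space of all its polynomial solutions.
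\item If $V$ has shape $\lambda$, then $W_V=y_V\prod_j(z-\alpha_j)^{|\nu^j|}$, where $y_V$ has $n$ simple zeros, all lying in the gaps $(\alpha_j,\alpha_{j+1})$.
\item Let $\mu\in\NN^{d-1}$ have sum $n$. The number of Stieltjes spaces of shape $\lambda$ for which $y_V$ has $\mu_j$ zeros in the $j$th gap, for all $j$, is the coefficient $c_\mu$ of $s_\lambda$ in
$$
s_{\nu^1}\,s_{(\mu_1)}\,s_{\nu^2}\,s_{(\mu_2)}\cdots s_{(\mu_{d-1})}\,s_{\nu^d}.
$$
\end{enumerate}
\end{theorem}

No genericity is assumed, and \eqref{pos} cannot be weakened, see Remark \ref{sharp}. Theorem \ref{stieltjes} is the case $k=1$, $\nu^j=\emptyset$, $\rho_j=1-\gamma_j$. Theorem \ref{mtv} is the case $n=0$; it is used in the proof and is not reproved here. In Theorem \ref{mtv} the zeros of the Wronskian are real by assumption, whereas in Theorem \ref{Main} they are unknowns and their reality is part of the conclusion.

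\begin{example}\label{ex}
Let $A$ and $B$ be as in Theorem \ref{stieltjes}, and consider the equations
$$
Af^{(k+1)}+Bf^{(k)}=v_{k-1}f^{(k-1)}+\cdots+v_1f'+v_0f,
$$
where the $v_i$ are unknown polynomials. This is the case $\nu^j=\emptyset$, $\rho_j=k-\gamma_j$, and $c_\mu$ is the Kostka number $K_{\lambda\mu}$. Thus the equations that have a space of solutions of shape $\lambda$ are counted by the semistandard tableaux of shape $\lambda$ with entries at most $d-1$. The number of entries equal to $j$ is the number of zeros of the Wronskian in the $j$th gap. Stieltjes' theorem is the case of tableaux with one row.
\end{example}

Like Stieltjes, we regard the zeros as charges in equilibrium. For $k\geq2$ the usual electrostatic model, the master function of \cite{MTVlame}, has several kinds of particles, some of which attract each other. We keep only the zeros of $y_V$. The forces on them are eigenvalues of Gaudin Hamiltonians. We show that these forces are repulsive, and that on each sheet of the Wronski map they come from a strictly convex energy. It then remains to exclude collisions and to decide on which sheets the energy has a minimum. Convex actions have been used for Bethe equations since the work of Yang and Yang \cite{YY}.

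Condition \eqref{pos} is essentially the unitarity condition for lowest weight modules of $U(k,1)$. Spectra of Gaudin algebras on unitarizable modules are studied in \cite{CCL,CL}, and from that point of view one expects the reality in (1) and the total count $\sum_\mu c_\mu$. For $d=2$ there is a relation to Jacobi--Pi\~neiro polynomials \cite{MV}. Apart from this, we know of no earlier results like (2) and (3) for $k\geq2$ and $n>0$.

We next consider the setting of \cite{Br,Sh}. Let
\begin{equation}\label{T}
T=\sum_{j=k}^NQ_j(z)D^j,\qquad Q_N\not\equiv0,
\end{equation}
have polynomial coefficients and \emph{Fuchs index} $r=\max_j(\deg Q_j-j)\geq0$. It is \emph{non-degenerate} if $\deg Q_N=N+r$. A $k$-dimensional space $V\subset\CC[z]$ is a \emph{Stieltjes space for $T$} if $(T-S)V=0$ for some $S=\sum_{j<k}v_jD^j$ with $v_j\in\CC[z]$. Let $a_j$ be the coefficient of $z^{j+r}$ in $Q_j$, and put
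$$
\chi(s)=\sum_{j=k}^Na_j\,s(s-1)\cdots(s-j+1).
$$
Let $\chi_\lambda$ be the polynomial of degree less than $k$ that agrees with $\chi$ on $E(\lambda)$. We call $\lambda$ \emph{non-resonant} if $\chi(s)\neq\chi_\lambda(s)$ for all $s\in\NN\setminus E(\lambda)$ with $s<\max E(\lambda)$.

\begin{theorem}\label{Heine}
If $\lambda$ is non-resonant, then the number of Stieltjes spaces for $T$ of shape $\lambda$, counted with multiplicity, is
$$
s_\lambda(1^{k+r})=\prod_{(i,j)\in\lambda}\frac{k+r+j-i}{h(i,j)},
$$
where $h(i,j)$ denotes the hook length.
\end{theorem}

For $k=1$ this is Shapiro's count $\binom{n+r}{n}$, and we follow his use of the weighted B\'ezout theorem.

\begin{theorem}\label{Hyp}
Let $T$ in \eqref{T} be a non-degenerate hyperbolicity preserver with $Q_k\not\equiv0$. Suppose that either
\begin{itemize}
\item[(a)] $N=k+1$, and $Q_k$ and $Q_{k+1}$ are co-prime; or
\item[(b)] $\lambda=(n-k+1,1^{k-1})$ with $n\geq k$, and the $Q_j$ with $j\leq n$ have no common real zero.
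\end{itemize}
Then there are exactly $s_\lambda(1^{k+r})$ distinct Stieltjes spaces for $T$ of shape $\lambda$. All of them are real, and their Wronskians have only real and simple zeros, which lie in the convex hull of the zeros of $Q_N$.
\end{theorem}

For $k=1$ this is due to Br\"and\'en \cite{Br}. The obvious guess, that the conclusion holds for all $N$ and $\lambda$, is false. Example \ref{counter} gives a non-real Stieltjes space with $k=2$ and $N=4$.

\section{Properties of the Wronski Map}
For a $k$-dimensional space $V\subset\CC[z]$, let
$$
L_V=D^k+B_1D^{k-1}+\cdots+B_k
$$
be the monic operator with kernel $V$. It is Fuchsian, and its exponents at a point where $V$ has type $\kappa$ are $E(\kappa)$. Moreover $B_1=-W_V'/W_V$, and $W_VL_V$ has polynomial coefficients.

Let $M_\kappa$ be the irreducible $GL_k$-module of highest weight $\kappa$, with a $U(k)$-invariant inner product. Let $b_1,\ldots,b_m$ be distinct complex numbers and $\sum_i|\kappa^i|=|\lambda|$. Denote by $\MM$ the space of highest weight vectors of weight $\lambda$ in $M_{\kappa^1}\otimes\cdots\otimes M_{\kappa^m}$. Write $e_{pq}^{(i)}$ for the action of a matrix unit on the $i$th factor. The operators
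$$
\Omega_{il}=\sum_{p,q}e^{(i)}_{pq}e^{(l)}_{qp},\qquad i\neq l,
$$
are Hermitian and preserve $\MM$. Put $e_{pq}(z)=\sum_ie_{pq}^{(i)}/(z-b_i)$ and expand the row determinant
$$
\rdet\big(\delta_{pq}D-e_{qp}(z)\big)_{p,q=1}^k=D^k+\BB_1(z)D^{k-1}+\cdots+\BB_k(z).
$$
The operators $\BB_l(z)$ preserve $\MM$. The following is proved in \cite[Section 6]{MTV}.

\begin{theorem}[Mukhin, Tarasov and Varchenko]\label{bethe}
Let $V$ have shape $\lambda$ and type $\kappa^i$ at $b_i$ for all $i$. There is a unit vector $\psi\in\MM$, unique up to a scalar factor, such that $\BB_l(z)\psi=B_l(z)\psi$ for all $l$ and $z$.
\end{theorem}

We call $\psi$ the \emph{Bethe vector} of $V$. Distinct spaces give distinct joint eigenvalues. Hence, by Theorem \ref{mtv}, the Bethe vectors form a basis of $\MM$ when the $b_i$ are real.

From $\BB_2=\sum_{p<q}\big(e_{pp}(z)e_{qq}(z)-e_{qp}(z)e_{pq}(z)-e_{qq}'(z)\big)$ we get
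\begin{equation}\label{res}
\Res_{z=b_i}\BB_2=\sum_{l\neq i}\frac{|\kappa^i||\kappa^l|-\Omega_{il}}{b_i-b_l}.
\end{equation}
For $k=1$ we put $B_2=\BB_2=0$, and \eqref{res} remains true.

\begin{lemma}\label{omega}
On $M_\nu\otimes M_{(1^s)}$ we have $\Omega_{12}\geq-s\,\ell(\nu)$.
\end{lemma}
\begin{proof}
By Pieri's rule, the summands of $M_\nu\otimes\CC^k$ are obtained by adding a box to $\nu$ in some row $i\leq\ell(\nu)+1$. Comparing values of the Casimir element shows that $\Omega_{12}$ acts on such a summand by $\nu_i+1-i\geq-\ell(\nu)$. For general $s$, embed $M_{(1^s)}$ in $(\CC^k)^{\otimes s}$. Then $\Omega_{12}$ is the restriction of a sum of $s$ operators of the kind just considered.
\end{proof}

Fix $\alpha_j$, $\nu^j$, $\lambda$ and $n$ as in the introduction. Let $\YY$ be the variety of spaces of shape $\lambda$ whose type at $\alpha_j$ contains $\nu^j$ for all $j$. For $V\in\YY$ put
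$$
y_V=W_V\Big/\prod_j(z-\alpha_j)^{|\nu^j|}.
$$
This is a monic polynomial of degree $n$, and $V$ has type exactly $\nu^j$ at $\alpha_j$ if and only if $y_V(\alpha_j)\neq0$.

Suppose that $\alpha_1<\cdots<\alpha_d$, $n\geq1$, and that $\mu\in\NN^{d-1}$ has sum $n$. Let $C=C_\mu$ be the set of $x\in\RR^n$ with $x_1<\cdots<x_n$ and with $\mu_j$ coordinates in the $j$th gap for all $j$. It is open, bounded and convex. We say that $V\in\YY$ lies \emph{over} $x\in\overline C$ if $y_V=\prod_a(z-x_a)$. The Bethe vectors of the spaces over points of $C$ all belong to the same space
\begin{equation}\label{M}
\MM\subset M_{\nu^1}\otimes\cdots\otimes M_{\nu^d}\otimes(\CC^k)^{\otimes n}.
\end{equation}

\begin{lemma}\label{sheets}
There are $\dim\MM$ continuous maps $\overline C\to\YY$, $x\mapsto V(x)$, whose values at each $x\in\overline C$ are precisely the spaces over $x$. For $x\in C$ these values are distinct.
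\end{lemma}

We call these maps the \emph{sheets} over $C$.

\begin{proof}
The spaces of shape $\lambda$ form a Schubert cell of dimension $|\lambda|$, and $V\mapsto W_V$ is a finite map from this cell to the monic polynomials of degree $|\lambda|$, see \cite{EH,MTV}. The variety $\YY$ is the intersection of the cell with Schubert varieties of codimensions $|\nu^j|$ in a Grassmannian, so its components have dimension at least $n$. Thus $V\mapsto y_V$ is a finite map from a variety of pure dimension $n$ to $\CC^n$. Such a map is proper and open.

By Theorem \ref{mtv} there are exactly $\dim\MM$ spaces over each $x\in C$. Choose small disjoint neighborhoods of them. By openness each neighborhood contains a space over every nearby point of $C$, and hence exactly one. So we have a covering of $C$, which is trivial since $C$ is convex.

Let $x^0\in\partial C$. By properness and the convexity of $C$, the cluster set at $x^0$ of a section of this covering is nonempty and connected. It lies in a finite fiber, so it is a point. Hence the sections extend continuously to $\overline C$. By openness every space over $x^0$ is a limit of spaces over points of $C$, so it is the value of one of the extended sections.
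\end{proof}

\section{Proof of the Main Theorem}
Throughout this section we assume \eqref{pos}. Up to and including Proposition \ref{polya}, the $\alpha_j$ may be any distinct complex numbers. Put
$$
\gamma_j=k-\rho_j>\ell(\nu^j),\qquad R=\sum_j\frac{\gamma_j}{z-\alpha_j},\qquad p_1=\sum_j\frac{\gamma_j-|\nu^j|}{z-\alpha_j}.
$$
For $V\in\YY$ define
\begin{equation}\label{Lhat}
\widehat L_V=\Big(D+R+\frac{y_V'}{y_V}\Big)L_V=W_V^{-1}(D+p_1)W_VL_V,
\end{equation}
and write $\widehat L_V=D^{k+1}+p_1D^k+p_2D^{k-1}+\cdots+p_{k+1}$.

\begin{lemma}\label{factor}
A space $V$ of shape $\lambda$ is a Stieltjes space if and only if it has type $\nu^j$ at $\alpha_j$ for all $j$, and $\widehat L_V$ has no poles at the zeros of $y_V$. In this case $\widehat L_V$ is the only admissible operator annihilating $V$, and all its polynomial solutions lie in $V$.
\end{lemma}
\begin{proof}
Let $L$ be admissible with $LV=0$. The order of vanishing at $\alpha_j$ of a polynomial solution is a zero of the indicial polynomial. By \eqref{pos}, the zeros of this polynomial in $\NN$ form the $k$-element set $E(\nu^j)$. Hence $V$ has type $\nu^j$ at $\alpha_j$ and contains all polynomial solutions.

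The coefficient of $D^k$ in $L$ has the form $\sum_jr_j/(z-\alpha_j)$. Summing the exponents at $\alpha_j$ gives
$$
\binom{k+1}2-r_j=\binom k2+|\nu^j|+\rho_j,
$$
so this coefficient is $p_1$. Since $L=(D+u)L_V$ for some rational function $u$, it follows that $u=p_1+W_V'/W_V$, that is, $L=\widehat L_V$.

Conversely, let $V$ have type $\nu^j$ at $\alpha_j$ for all $j$. Then $\widehat L_V$ is a product of Fuchsian operators, and its indicial polynomial at $\alpha_j$ is $(s-k+\gamma_j)\prod_{e\in E(\nu^j)}(s-e)$. So it is admissible if it has no poles at the zeros of $y_V$.
\end{proof}

Let $V\in\YY$ have type $\nu^j$ at $\alpha_j$ for all $j$, and suppose that at the distinct zeros $x_a$ of $y_V$ it has types $(1^{s_a})$. The \emph{force} on $x_a$ is
$$
F_a=-\Res_{z=x_a}p_2.
$$
We apply Theorem \ref{bethe} to the points $\alpha_j$ and $x_a$. We write $\Omega_{ab}$ for the operator attached to the pair $x_a,x_b$, and $\Omega_a^j$ for the one attached to $x_a,\alpha_j$.

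\begin{lemma}\label{force}
The Bethe vector $\psi$ of $V$ satisfies $H_a\psi=F_a\psi$, where
$$
H_a=\sum_{b\neq a}\frac{s_as_b+\Omega_{ab}}{x_a-x_b}+\sum_j\frac{s_a\gamma_j+\Omega_a^j}{x_a-\alpha_j}.
$$
Consequently
\begin{equation}\label{F}
F_a=\sum_{b\neq a}\frac{q_{ab}}{x_a-x_b}+\sum_j\frac{q_a^j}{x_a-\alpha_j},
\end{equation}
where
$$
q_{ab}=\langle(s_as_b+\Omega_{ab})\psi,\psi\rangle\geq0,\qquad
q_a^j=\langle(s_a\gamma_j+\Omega_a^j)\psi,\psi\rangle\geq\gamma_j-\ell(\nu^j)>0.
$$
If $s_a=1$, then $\widehat L_V$ has no pole at $x_a$ if and only if $F_a=0$. Moreover, if $s_a=1$ and $f\in V$ vanishes to order exactly $k$ at $x_a$, then
\begin{equation}\label{Ff}
F_a=p_1(x_a)+\frac{f^{(k+1)}(x_a)}{f^{(k)}(x_a)}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Lhat},
$$
p_2=B_1'+B_2-\Big(R+\frac{y_V'}{y_V}\Big)\frac{W_V'}{W_V}.
$$
The term $B_1'$ has no residue, and the product has residue
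$$
\sum_{b\neq a}\frac{2s_as_b}{x_a-x_b}+\sum_j\frac{s_a(\gamma_j+|\nu^j|)}{x_a-\alpha_j}
$$
at $x_a$. Together with \eqref{res} this gives $H_a\psi=F_a\psi$, and hence \eqref{F}. The inequalities follow from Lemma \ref{omega}.

Let $s_a=1$. By the second expression in \eqref{Lhat}, all $p_l$ have at most simple poles at $x_a$. Evaluating $\widehat L_Vf=0$ at $x_a$ therefore gives \eqref{Ff}. If $F_a=0$, then taking residues in $\widehat L_Vg=0$ gives
$$
\sum_{l=3}^{k+1}g^{(k+1-l)}(x_a)\Res_{z=x_a}p_l=0\qquad\text{for all }g\in V.
$$
Since $V$ has elements vanishing at $x_a$ to each of the orders $0,\ldots,k-2$, all these residues are zero. The converse is clear.
\end{proof}

For $k=1$ the next result is a theorem of P\'olya \cite{Po}.

\begin{proposition}\label{polya}
If $V$ is a Stieltjes space, then the zeros of $W_V$ lie in the convex hull of $\alpha_1,\ldots,\alpha_d$.
\end{proposition}
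\begin{proof}
A zero $x_a$ of $y_V$ is a regular point of $\widehat L_V$, so nonzero elements of $V$ vanish there to order at most $k$. Hence the type of $V$ at $x_a$ has the form $(1^{s_a})$, and Lemma \ref{force} applies with $F_a=0$. Conjugating \eqref{F} gives
$$
\sum_{b\neq a}\frac{q_{ab}}{|x_a-x_b|^2}(x_a-x_b)+\sum_j\frac{q_a^j}{|x_a-\alpha_j|^2}(x_a-\alpha_j)=0.
$$
So $x_a$ is a convex combination of the other $x_b$ and the $\alpha_j$. Every vertex of the convex hull of all these points is therefore one of the $\alpha_j$.
\end{proof}

From now on $\alpha_1<\cdots<\alpha_d$ and $n\geq1$. Consider a sheet $V(x)$ over $C=C_\mu$. For $x\in C$ all $s_a$ equal $1$, and $\Omega_{ab}$ is the transposition $P_{ab}$ of two factors $\CC^k$ in \eqref{M}. In particular $0\leq q_{ab}\leq2$. By Lemmas \ref{factor} and \ref{force}, $V(x)$ is a Stieltjes space if and only if all the forces $F_a(x)$ vanish.

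The charges $q_{ab}$ and $q_a^j$ depend on $x$. The key point is that \eqref{F} may nevertheless be differentiated as if they were constant.

\begin{lemma}\label{convex}
For each sheet there is a twice continuously differentiable function $\EE:C\to\RR$, the \emph{energy}, with $\partial\EE/\partial x_a=-F_a$. For $w\in\RR^n$ it satisfies
$$
\sum_{a,b}\frac{\partial^2\EE}{\partial x_a\partial x_b}w_aw_b
=\sum_{a<b}q_{ab}\frac{(w_a-w_b)^2}{(x_a-x_b)^2}+\sum_{a,j}q_a^j\frac{w_a^2}{(x_a-\alpha_j)^2}\geq c|w|^2,
$$
where $c=(\gamma_1-\ell(\nu^1))/(\alpha_d-\alpha_1)^2>0$.
\end{lemma}
\begin{proof}
We use the Hellmann--Feynman argument. Let $\psi(x)$ be the Bethe vector of $V(x)$. As $x'\to x$, every limit point of $\psi(x')$ is a Bethe vector of $V(x)$. By uniqueness we may choose the phases so that $\psi(x')\to\psi(x)$. Since $H_a(x)$ is Hermitian,
$$
\big(F_a(x')-F_a(x)\big)\langle\psi(x'),\psi(x)\rangle=\big\langle\big(H_a(x')-H_a(x)\big)\psi(x'),\psi(x)\big\rangle.
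$$
Hence $\partial F_a/\partial x_b=\langle(\partial H_a/\partial x_b)\psi,\psi\rangle$, and this is continuous in $x$. Explicitly, for $b\neq a$,
$$
\frac{\partial F_a}{\partial x_b}=\frac{q_{ab}}{(x_a-x_b)^2},\qquad
\frac{\partial F_a}{\partial x_a}=-\sum_{b\neq a}\frac{q_{ab}}{(x_a-x_b)^2}-\sum_j\frac{q_a^j}{(x_a-\alpha_j)^2}.
$$
This matrix is symmetric and $C$ is convex, so $\EE$ exists and has the stated Hessian.
\end{proof}

The charges $q_{ab}$ may tend to zero when two points collide, so the energy need not tend to infinity at the boundary of $C$. The simplicity of the zeros therefore requires a separate argument.

\begin{proposition}\label{simple}
If $V$ is a Stieltjes space, then the zeros of $y_V$ are simple.
\end{proposition}
\begin{proof}
By Lemma \ref{factor} and Proposition \ref{polya}, the zeros of $y_V$ lie in the gaps. So $V=V(x^0)$ for a sheet over some $C=C_\mu$ and some $x^0\in\overline C$. Suppose that $\theta$ is a zero of multiplicity $s\geq2$, and let $I=\{a:x_a^0=\theta\}$. The orders of vanishing of $V$ at $\theta$ form the set $J=\{0,\ldots,k\}\setminus\{k-s\}$.

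For $(U,\zeta)$ near $(V,\theta)$, the map $f\mapsto(f^{(i)}(\zeta))_{i\in J}$ is an isomorphism from $U$ to $\CC^k$. Let $f_{U,\zeta}$ be the element with $f^{(k)}(\zeta)=1$ and $f^{(i)}(\zeta)=0$ for all other $i\in J$. The function
$$
\Phi(U,\zeta)=p_1(\zeta)+f_{U,\zeta}^{(k+1)}(\zeta)
$$
is analytic. If $\zeta$ is a simple zero of $W_U$, then $U$ has an element vanishing to order exactly $k$ at $\zeta$, and this element is a multiple of $f_{U,\zeta}$. By \eqref{Ff},
\begin{equation}\label{FPhi}
F_a(x)=\Phi(V(x),x_a)\qquad\text{for $a\in I$ and $x\in C$ near $x^0$.}
\end{equation}
Evaluating $\widehat L_Vf_{V,\zeta}=0$ at $\zeta$ gives
$$
\Phi(V,\zeta)=-p_{s+1}(\zeta)f_{V,\zeta}^{(k-s)}(\zeta).
$$
Here $p_{s+1}$ is analytic at $\theta$. By Cramer's rule, $f_{V,\zeta}^{(k-s)}(\zeta)$ is $W_V(\zeta)$ divided by a polynomial that does not vanish at $\theta$. Since $s\geq2$, we get $\partial_\zeta\Phi(V,\theta)=0$. Thus $|\partial_\zeta\Phi|\leq c/2$ near $(V,\theta)$, with $c$ as in Lemma \ref{convex}.

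Choose $x^1\in\overline C$ close to $x^0$, with $x_a^1=\theta$ for $a\in I$ and with the other coordinates distinct. Let $w$ be a unit vector that is supported on $I$, is strictly increasing on $I$, and has sum zero. For small $t>0$ the point $x(t)=x^1+tw$ lies in $C$. Put $g(t)=\sum_aw_aF_a(x(t))$. By \eqref{FPhi},
$$
g(t)=\sum_{a\in I}w_a\Big(\Phi\big(V(x(t)),\theta+tw_a\big)-\Phi\big(V(x(t)),\theta\big)\Big),
$$
so $|g(t)|\leq ct/2$. In particular $g(0+)=0$. But $g'\leq-c$ by Lemma \ref{convex}, and hence $g(t)\leq-ct$. This is a contradiction.
\end{proof}

To count the solutions we increase the fixed charges. Let $A=\prod_j(z-\alpha_j)$. For $t\geq0$, replace each $\rho_j$ by $\rho_j-t$, and call the resulting Stieltjes spaces \emph{$t$-Stieltjes}. Condition \eqref{pos} still holds, so the results above apply. The sheets and their Bethe vectors do not depend on $t$, while $\widehat L_V$ and $\EE$ become
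$$
\widehat L_V^{\,t}=\widehat L_V+t\frac{A'}{A}L_V,\qquad
\EE^t=\EE-t\sum_a\log|A(x_a)|.
$$

\begin{lemma}\label{limit}
Let $V_i$ be $t_i$-Stieltjes, where $V_i\to V$ in $\YY$ and $t_i\to t\in[0,\infty]$. If $t<\infty$, then $V$ is $t$-Stieltjes. If $t=\infty$, then $y_V(\alpha_j)\neq0$ for all $j$, and $A'L_V$ has no finite poles other than the $\alpha_j$.
\end{lemma}
\begin{proof}
Away from the zeros of $Ay_V$, the coefficients of $K_i=(1+t_i)^{-1}\widehat L_{V_i}^{\,t_i}$ converge locally uniformly to those of $K$, where $K=(1+t)^{-1}\widehat L_V^{\,t}$ if $t<\infty$, and $K=(A'/A)L_V$ if $t=\infty$. The coefficient of $D^{k+1-l}$ in $K_i$, multiplied by $A^l$, is entire. By the maximum principle these products converge locally uniformly on all of $\CC$. Hence $K$ has no finite poles other than the $\alpha_j$, and
$$
K(z-\alpha_j)^s=\big(I_j(s)+O(z-\alpha_j)\big)(z-\alpha_j)^{s-k-1},
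$$
where
$$
I_j(s)=\lim_{i\to\infty}\frac{s-\rho_j+t_i}{1+t_i}\prod_{e\in E(\nu^j)}(s-e).
$$
The zeros of $I_j$ in $\NN$ form the set $E(\nu^j)$. As $KV=0$, the space $V$ has type $\nu^j$ at $\alpha_j$. Both claims follow, the first by Lemma \ref{factor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Part (2) follows from Lemma \ref{factor} and Propositions \ref{polya} and \ref{simple}. Then $V$ is real by Theorem \ref{mtv}, hence so is $\widehat L_V$, and the rest of (1) is in Lemma \ref{factor}. For $n=0$, part (3) follows from Lemma \ref{factor} and Theorem \ref{mtv}.

Let $n\geq1$ and $C=C_\mu$. By (2) and Lemma \ref{sheets}, each space counted in (3) lies over a point of $C$, on exactly one sheet. The point is a critical point of the energy of that sheet. By Lemma \ref{convex} the energy has at most one critical point. So we must show that it has one on exactly $c_\mu$ sheets.

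\emph{Step 1: symmetric sheets.} Let $\beta_j$ be the zero of $A'$ in the $j$th gap. It is simple. Let $x^*\in\overline C$ be the point with $\mu_j$ coordinates equal to $\beta_j$ for all $j$, and write $a\sim b$ if $x_a^*=x_b^*$. For $x\in C$ near $x^*$, \eqref{res} gives
$$
G(x):=\sum_a(x_a-x_a^*)\Res_{z=x_a}\BB_2=G^*+O(|x-x^*|),
\quad\text{where }G^*=\sum_{a<b,\ a\sim b}(1-P_{ab}).
$$
Each $1-P_{ab}$ is positive semi-definite. Hence the kernel of $G^*$ in $\MM$ consists of the highest weight vectors of weight $\lambda$ in $\bigotimes_jM_{\nu^j}\otimes\bigotimes_j\Sym^{\mu_j}\CC^k$, and it has dimension $c_\mu$.

The coefficient $B_2$ of $L_{V(x)}$ has at most simple poles at the $x_a$. So the eigenvalue of $G(x)$ on the Bethe vector of $V(x)$ is
\begin{equation}\label{g}
\eta(x)=\sum_j\frac1{2\pi i}\oint(z-\beta_j)B_2(z)\,dz,
\end{equation}
where the $j$th integral is over a small fixed circle around $\beta_j$. As $x\to x^*$, this tends to the number $\eta^*$ given by the same formula for $V(x^*)$. The Bethe vectors of the different sheets form a basis of $\MM$. Passing to the limit in the characteristic polynomial of $G(x)$, we see that the numbers $\eta^*$ are the eigenvalues of $G^*$, with multiplicity. Thus exactly $c_\mu$ sheets have $\eta^*=0$. We call these sheets \emph{symmetric}.

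\emph{Step 2: independence of $t$.} Fix a sheet, and let $\mathcal T$ be the set of $t\geq0$ for which $\EE^t$ has a critical point in $C$. It is open in $[0,\infty)$ by Lemma \ref{convex} and the implicit function theorem.

Let $t_i\in\mathcal T$ tend to $t<\infty$. After passing to a subsequence, the critical points tend to some $x\in\overline C$. By Lemma \ref{limit}, $V(x)$ is $t$-Stieltjes. By (2) we have $x\in C$, and so $t\in\mathcal T$. Hence $\mathcal T$ is either empty or all of $[0,\infty)$. It remains to show that it is nonempty exactly when the sheet is symmetric.

\emph{Step 3: necessity.} Suppose that $\mathcal T=[0,\infty)$. Take $t_i\to\infty$ such that the critical points tend to some $x\in\overline C$. By Lemma \ref{limit} the $x_a$ lie in the open gaps, and $A'L_{V(x)}$ has no poles there. Since $B_1$ has a pole at each $x_a$, we get $x=x^*$. Furthermore $B_2$ has at most simple poles at the $\beta_j$. By \eqref{g}, $\eta^*=0$.

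\emph{Step 4: sufficiency.} Suppose that $\eta^*=0$. Then
$$
\sum_{a<b,\ a\sim b}(2-q_{ab})=\langle G^*\psi(x),\psi(x)\rangle\to0\qquad\text{as }x\to x^*.
$$
Choose a small $\delta>0$ such that on the convex set $C_\delta=\{x\in C:|x-x^*|\leq\delta\}$ we have $1\leq q_{ab}\leq2$ for $a\sim b$, and all other terms in \eqref{F} are bounded. On $C_\delta$, the form $d\EE$ then differs from
$$
-\sum_{a<b,\ a\sim b}q_{ab}\,d\log(x_b-x_a)
$$
by a bounded form. Integrate along the segment from a fixed point of $C_\delta$ to $x$. Each $x_b-x_a$ is monotone on this segment and is bounded above, so
$$
\EE(x)\geq-\sum_{a<b,\ a\sim b}\log(x_b-x_a)-\mathrm{const},\qquad x\in C_\delta.
$$
Thus $\EE$ is bounded below on $C_\delta$ and tends to $+\infty$ when two coordinates collide. Each $\EE^t$ therefore attains its minimum on $C_\delta$.

The function $\sum_a\log|A(x_a)|$ is strictly concave on the ball $|x-x^*|\leq\delta$ and has its maximum at $x^*$. So at some $x^1\in C_\delta$ it exceeds its maximum on the sphere $|x-x^*|=\delta$. For large $t$, the value $\EE^t(x^1)$ is smaller than all values of $\EE^t$ on the part of this sphere lying in $C$. The minimum is then attained at an interior point, and $t\in\mathcal T$.
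\end{proof}

\begin{remark}\label{sharp}
Dividing by a common factor, one may always assume that $\ell(\nu^j)<k$. For such partitions \eqref{pos} is sharp. Take $d=2$, $\nu^2=\emptyset$ and $\gamma_2>0$, and obtain $\lambda$ from $\nu^1$ by adding a new row of length one. Then $n=1$ and $c_\mu=1$. For spaces of the prescribed types the derivation of $H_a$ does not use \eqref{pos}, and it gives
$$
F_1=\frac{\gamma_1-\ell(\nu^1)}{x_1-\alpha_1}+\frac{\gamma_2}{x_1-\alpha_2}.
$$
This has a zero in $(\alpha_1,\alpha_2)$ only if $\gamma_1>\ell(\nu^1)$.
\end{remark}

\section{Operators of Arbitrary Order}

\begin{proof}[Proof of Theorem \ref{Heine}]
Put $d_i=\lambda_i+k-i$. A space $V$ of shape $\lambda$ has a unique basis of the form
$$
f_i=z^{d_i}+\sum_{s<d_i,\ s\notin E(\lambda)}f_{is}z^s,\qquad 1\leq i\leq k.
$$
Give $f_{is}$ the weight $d_i-s$. These weights are the hook lengths of $\lambda$, see \cite[I.1, Example 1]{Mac}.

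Suppose that $(T-S)V=0$, and write $T-S=\sum_{w\in\mathbb Z}z^w\pi_w(zD)$ with polynomials $\pi_w$. The contribution of $S$ to each $\pi_w$ has degree less than $k$. The nonzero $\pi_w$ of largest index vanishes on $E(\lambda)$, so it has degree at least $k$. It follows that this index is $r$ and that $\pi_r=\chi-\chi_\lambda$. In other words $\deg v_j\leq j+r$, and the coefficient of $z^{j+r}$ in $v_j$ is determined by $T$ and $\lambda$. For $1\leq e\leq j+r$, give the coefficient of $z^{j+r-e}$ in $v_j$ the weight $e$.

The remaining equations say that the coefficient of $z^{d_i+r-e}$ in $(T-S)f_i$ vanishes for $1\leq e\leq d_i+r$. There are $\sum_i(d_i+r)$ equations and equally many unknowns. Since $V$ determines $S$, the solutions correspond bijectively to the Stieltjes spaces, and multiplicities refer to this system. The equation with index $(i,e)$ has weighted degree at most $e$. Its part of weight $e$ is the corresponding equation for $T^0=z^r\chi(zD)$.

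We claim that the system for $T^0$ has only the zero solution. Let $(T^0-S)V=0$. The nonzero $\pi_w$ of smallest index vanishes at the $k$ orders of vanishing of $V$ at $0$. It therefore has degree at least $k$, which forces $w=r$. Thus $T^0-S=z^r(\chi-\chi_\lambda)(zD)$. So the unknown coefficients of $S$ vanish, and by non-resonance all $f_{is}$ vanish as well.

By the weighted B\'ezout theorem the system for $T$ has finitely many solutions. Their number is the product of the degrees of the equations divided by the product of the weights of the unknowns, namely
$$
\prod_{i=1}^k\frac{(d_i+r)!}{(k-i+r)!}\prod_{(i,j)\in\lambda}\frac1{h(i,j)}=\prod_{(i,j)\in\lambda}\frac{k+r+j-i}{h(i,j)}.
$$
This equals $s_\lambda(1^{k+r})$ by the hook-content formula \cite[I.3, Example 4]{Mac}.
\end{proof}

Now let $T$ be a non-degenerate hyperbolicity preserver with $Q_k\not\equiv0$, and write $T=T_1D^k$. By \cite{BB}, a real operator of the form \eqref{T} preserves hyperbolicity if and only if its symbol $\sum_jQ_j(z)w^{N-j}$ has no zeros with $z$ and $w$ both in the open upper half-plane. The operator $T_1$ has the same symbol, so it also preserves hyperbolicity. Let $I$ be the convex hull of the zeros of $Q_N$. We need the following facts from \cite[Propositions 2.4 and 2.11, Lemmas 2.7 and 2.8]{Br}.

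\begin{itemize}
\item[(H1)] The $a_j$, $k\leq j\leq N$, are nonzero and have the same sign. The $Q_j$ are hyperbolic, and the zeros of $Q_j$ and $Q_{j+1}$ interlace.
\item[(H2)] If $g\not\equiv0$ is real with all zeros in $I$, then $T_1g$ has degree $\deg g+k+r$ and all its zeros lie in $I$.
\item[(H3)] Let $g$ be hyperbolic and $(z-\theta)^e\mid T_1g$, where $\theta\in\RR$ and $e\geq2$. Then $(z-\theta)^e\mid g$, unless $Q_j(\theta)=0$ for all $j\leq k+\deg g$.
\end{itemize}

For such $T$ every $\lambda$ is non-resonant. Indeed, $\chi(s)-\chi_\lambda(s)$ is $\prod_i(s-d_i)$ times the divided difference $\chi[d_1,\ldots,d_k,s]$. At distinct points of $\NN$, this divided difference is a convex combination of the forward differences $\Delta^k\chi(m)/k!$, $m\in\NN$. By (H1) these are nonzero and have the sign of $a_k$.

\begin{proof}[Proof of Theorem \ref{Hyp}]
(a) By (H1) and co-primality, $Q_{k+1}$ has $d=k+r+1$ simple real zeros $\alpha_j$, and $Q_k/Q_{k+1}=\sum_j\gamma_j/(z-\alpha_j)$ with all $\gamma_j>0$. Take $\nu^j=\emptyset$ and $\rho_j=k-\gamma_j$.

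If $(T-S)V=0$, then $\deg v_j\leq j+r$ by the preceding proof, so $(T-S)/Q_{k+1}$ is admissible. Conversely, if $V$ is a Stieltjes space for these data, then $W_V(\alpha_j)\neq0$. By \eqref{Lhat}, $Q_{k+1}\widehat L_V$ then has the form $T-S$ with polynomial $v_j$. The claim now follows from Theorem \ref{Main}, since $\sum_\mu K_{\lambda\mu}=s_\lambda(1^{d-1})$.

(b) We adapt the fixed point argument of \cite{Br}. Choose a $(k-1)$-element subset $X$ of $\{1,\ldots,n-1\}$ and an $n$-element subset $Y$ of $\{1,\ldots,n+r\}$. Zeros are listed in weakly increasing order. Let $W$ be monic of degree $n$ with all zeros in $I$. Let $u$ be the monic polynomial whose zeros are those of $W'$ in the positions $X$. Let $\widetilde W$ be the monic polynomial whose zeros are those of $T_1(W'/u)$ in the positions $Y$. By (H2), $W\mapsto\widetilde W$ induces a continuous self-map of the set of weakly increasing vectors in $I^n$. Brouwer's theorem gives $W$, $u$ and a polynomial $v$ such that
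$$
T_1(W'/u)=vW.
$$

Let $\theta$ be a zero of $W$ of multiplicity $s$, and let $e\geq s$ be its multiplicity in $vW$. If $e\geq2$, then (H3) gives $(z-\theta)^e\mid W'$, which is impossible. So the zeros of $W$ are simple zeros of $vW$, and consequently $W'$ has simple zeros too. Hence the pair $(W,u)$ determines $(X,Y)$.

Put $K=\sum_{i=0}^{k-1}(-1)^iu^{(i)}D^{k-1-i}$. Then $DK=uD^k$, and $K(1)$ is a nonzero constant. So $K$ maps the polynomials of degree less than $k$ onto the constants. Its kernel $V_0$ among these polynomials has dimension $k-1$ and degrees $1,\ldots,k-1$, and $W_{V_0}=u$ by Liouville's formula. Choose a real polynomial $f$ with $f^{(k)}=W'/u$, and adjust its constant term so that $Kf=W$.

The space $V=V_0\oplus\CC f$ is real and has shape $\lambda$. Its Wronskian is $W_{V_0}\cdot Kf/u=W$, and $(T-vK)V=0$. Moreover $V$ determines $(W,u)$. We have thus found
$$
\binom{n-1}{k-1}\binom{n+r}{n}=s_\lambda(1^{k+r})
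$$
distinct Stieltjes spaces with the stated properties. By Theorem \ref{Heine} there are no others.
\end{proof}

\begin{example}\label{counter}
Let $k=2$, $P=z^{10}(z-2)^4$ and $u=\varepsilon z(z-2)$, where $\varepsilon>0$. The operator
$$
T=P\cdot\big((z-1)^2D^2+2(z-1)uD^3+u^2D^4\big)
$$
has symbol $P\cdot((z-1)w+u)^2$. Since $u/(z-1)$ maps the upper half-plane to itself, $T$ is a non-degenerate hyperbolicity preserver.

For $x$ near $1$, let $V_x$ be spanned by $(z-2)^2(11z-10x)$ and $(z-2)^2z^{11}$. It has shape $(12,3)$ and Wronskian $(z-x)P$. It contains
$$
f_x=(z-2)^2(z^{11}-11x^{10}z+10x^{11}),
$$
which has a double zero at $x$. By Cramer's rule there is an operator $S=v_1D+v_0$ that agrees with $T$ on $V_x$, and its coefficients are polynomials apart from possible simple poles at $x$. Suppose that $(Tf_x)(x)=0$. Then $Sf_x=Tf_x$ shows that $v_1$ has no pole. Applying $S$ to $(z-2)^2z^{11}$ shows that $v_0$ has none either. So $V_x$ is then a Stieltjes space for $T$.

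Put $x=1+\varepsilon\sigma$. Since $f_1(1+t)=55(t^2+t^3+t^4)+O(t^5)$, we have
$$
\lim_{\varepsilon\to0}\varepsilon^{-2}(Tf_x)(x)=110(\sigma^2-6\sigma+12),
$$
locally uniformly in $\sigma$. The zeros of the limit are $3\pm i\sqrt3$. By Hurwitz' theorem, $T$ has a non-real Stieltjes space when $\varepsilon$ is small.

The common factor $P$ is not the cause. In the factor $(z-1)Pw+uP$ of the symbol, move the zeros of $(z-1)P$ and $uP$ slightly so that they interlace strictly. This gives a non-degenerate hyperbolicity preserver whose coefficients have no common zero. The non-real space persists, since it is an isolated solution of the square system in the proof of Theorem \ref{Heine}.
\end{example}

\section{Open Questions and Further Directions}
For $k=1$, Br\"and\'en \cite{Br} found many interlacing relations between different Stieltjes polynomials. We have not obtained such relations for $k\geq2$. In Example \ref{ex} one would like a condition on two tableaux that forces the corresponding Wronskians to interlace.

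Theorem \ref{Hyp} and Example \ref{counter} leave open the exact set of pairs $(N,\lambda)$ for which all non-degenerate hyperbolicity preservers have only real Stieltjes spaces.

Finally, Lemma \ref{convex} uses little more than the positivity of the numerators in $H_a$. This suggests versions of Theorem \ref{Main} for spaces of quasi-exponentials and for difference equations.

\end{document}
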